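\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Recovering curves from L-functions without model theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Booher and Voloch that a projective curve of genus at least two over a finite field is determined, up to Frobenius twist, by its unramified abelian L-functions over all extensions of the constant field. Earlier proofs rest on a model-theoretic theorem of Zilber. We prove the required case of Zilber's theorem directly, from classical results of Weil, de Franchis and Tate and the pigeonhole principle.
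\end{abstract}

\maketitle

\section{Introduction}

The zeta function of a curve over a finite field sees only the isogeny class of the Jacobian, but families of L-functions see more. Booher and Voloch \cite[Theorem 2.5]{BV} showed that, in genus at least two, the L-functions of the Hilbert class fields over all extensions of the constant field determine the curve up to Frobenius twist. They observe that these L-functions determine the points of the curve as a subset of the abstract group of points of its Jacobian. They then apply a theorem of Zilber \cite{Z}, conjectured by Bogomolov, Korotiaev and Tschinkel \cite{BKT}, which recovers the curve from this group and subset.

Almost all of the difficulty lies in Zilber's theorem. Its proof interprets a field in the group with its distinguished subset, using the case of the restricted trichotomy due to Rabinovich \cite{Rab}. The trichotomy has since been proved in greater generality \cite{HS,CHY}, and Zilber's argument has been simplified and extended by Castle and Hasson \cite{CH} and by Castle, Dan-Cohen and Hasson \cite{CDH}. These proofs still take the trichotomy as their main input. Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS} ask for an algebro-geometric proof; see also \cite[\S 1.1]{OG}. Without model theory, it was shown in \cite{BKT} that in odd characteristic the group and subset determine the isogeny class of the Jacobian.

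The aim of this note is to prove the theorem of Booher and Voloch by classical means. In Section~\ref{sec:L} we reduce it to Zilber's theorem over $\bar{\F}_q$, which we then prove in two steps. Let $\psi$ be an isomorphism between the groups of points of two Jacobians which takes one curve to the other. In Section~\ref{sec:frob} we deduce from the theorem of de Franchis that $\psi$ commutes with a power of Frobenius. In Section~\ref{sec:small} we use Tate's theorem and the pigeonhole principle to show that some differences of Frobenius translates of $\psi$ agree on $\F_{q^n}$-points with homomorphisms whose degree on the curve is small compared to $q^n$. The relations that these homomorphisms satisfy at the $\F_{q^n}$-points of the curve must then hold identically, and they cut out the graph of the desired map.

Some of the ingredients are borrowed. The Fourier inversion in Section~\ref{sec:L} is from \cite{BV}, and the descent to $\F_q$ is a variant of an argument in \cite{CDH}, attributed there to Booher. The idea of comparing the two Frobenius maps on a single Jacobian comes from \cite{BKT}, where suitable powers of them are shown to commute in odd characteristic; we show that these powers can be taken equal. That paper also counts points of the curve in cosets of subgroups, and uses Tate's theorem to approximate abstract automorphisms by endomorphisms on finite subgroups, though with no bound on the degree. The Zariski closure used in Proposition~\ref{prop:frob} is modelled on the proofs of the Manin--Mumford conjecture by Hrushovski \cite{Hru} and by Pink and Roessler \cite{PR}.

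\section{$L$-functions}\label{sec:L}

Fix $q=p^a$ with $p$ prime, and put $k=\bar{\F}_q$. All curves are smooth, projective and geometrically irreducible. Throughout, $C$ and $C'$ are curves over $\F_q$ of genus at least two with Jacobians $J$ and $J'$, and $g$ is the genus of $C$. We fix an $\F_q$-rational divisor $D_1$ of degree one on $C$ and regard $C$ as a subvariety of $J$ through $P\mapsto[P-D_1]$, and likewise for $C'$. For any variety $X$ over $\F_q$ we write $X_n=X(\F_{q^n})$, and we denote its $q$-power Frobenius endomorphism by $\Phi$.

The Hilbert class field of $C\otimes\F_{q^n}$ is the cover obtained by pulling back the isogeny $\Phi^n-1$ of $J$. Its Galois group is $J_n$, and the Frobenius element at a place $P$ is $[P-\deg(P)D_1]$ \cite[VI \S 5]{Serre}. Thus the $L$-function of a character $\chi:J_n\to\C^*$ is the following sum over the effective divisors of $C\otimes\F_{q^n}$:
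\begin{equation}\label{eq:L}
L(t,C\otimes\F_{q^n},\chi)=\sum_{D\ge0}\chi([D-\deg(D)D_1])\,t^{\deg D}
=1+\Big(\sum_{P\in C_n}\chi(P)\Big)t+\cdots.
\end{equation}

\begin{Lemma}\label{lem:weil}
Every coset of a subgroup $H\subset J_n$ contains $q^n/[J_n:H]+O(q^{n/2})$ points of $C_n$, where the implied constant depends only on $g$.
\end{Lemma}

\begin{proof}
Weil's Riemann hypothesis for curves \cite{Weil} gives $|\#C_n-q^n-1|\le 2gq^{n/2}$, and $|\sum_{P\in C_n}\chi(P)|\le(2g-2)q^{n/2}$ for every character $\chi\ne1$ of $J_n$. The number of points in $x+H$ is the average of $\chi(-x)\sum_{P\in C_n}\chi(P)$ over the characters $\chi$ of $J_n/H$.
\end{proof}

Let $\Frob$ be the $p$th power map. Applying $\beta\in\Gal(k/\F_p)$ to the equations of a curve $X$ over $k$ gives a curve $\beta(X)$, and applying it to coordinates gives a bijection $\beta:X(k)\to\beta(X)(k)$. The curve $\beta(C)$ is defined over $\F_q$ and depends only on $\beta|_{\F_q}$. It is therefore one of the curves $\Frob^m(C)$ with $0\le m<a$, which are the \emph{Frobenius twists} of $C$.

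\begin{Definition}
A twisted isomorphism between curves $X$ and $X'$ over $k$ is a map $\theta\circ\beta:X(k)\to X'(k)$, where $\beta\in\Gal(k/\F_p)$ and $\theta:\beta(X)\to X'$ is an isomorphism over $k$.
\end{Definition}

Twisted isomorphisms are closed under composition and inversion, and they preserve the genus and linear equivalence of divisors. Over any algebraically closed field of characteristic $p$, a non-constant morphism of curves $X\to X'$ of inseparable degree $p^e$ is the composite of $\Frob^e:X\to\Frob^e(X)$ and a separable morphism \cite[Corollary II.2.12]{Sil}. In particular, a purely inseparable morphism of curves over $k$ is a twisted isomorphism.

The following is Zilber's theorem for the field $k$. We prove it in Sections~\ref{sec:frob} and~\ref{sec:small}.

\begin{Theorem}\label{thm:torelli}
Let $\psi:J(k)\to J'(k)$ be an isomorphism of groups with $\psi(C(k))=C'(k)$. Then the restriction of $\psi$ to $C(k)$ is a twisted isomorphism.
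\end{Theorem}

We first deduce the theorem of Booher and Voloch.

\begin{Theorem}\label{main}
Let $C$ and $C'$ be curves of genus at least two over $\F_q$, and let $\psi:J(k)\to J'(k)$ be a map which restricts to a group isomorphism $J_n\to J'_n$ for each $n\ge1$. Assume that
\[
L(t,C\otimes\F_{q^n},\chi\circ\psi|_{J_n})=L(t,C'\otimes\F_{q^n},\chi)
\]
for each $n\ge1$ and each character $\chi$ of $J'_n$. Then $C'$ is isomorphic over $\F_q$ to a Frobenius twist of $C$. Moreover, $\psi$ is the map on Jacobians induced by $\theta\circ\beta$ for some $\beta\in\Gal(k/\F_p)$ and some $\F_q$-isomorphism $\theta:\beta(C)\to C'$.
\end{Theorem}

\begin{proof}
By \eqref{eq:L}, every character of $J'_n$ has the same sum over $\psi(C_n)$ as over $C'_n$. Fourier inversion gives $\psi(C_n)=C'_n$ for all $n$. Theorem~\ref{thm:torelli} therefore applies, and $\psi=\theta\circ\beta$ on $C(k)$ for a twisted isomorphism $\theta\circ\beta$. Differences of points of $C(k)$ generate $J(k)$, so $\psi$ is the induced map on Jacobians.

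It remains to see that $\theta$ is defined over $\F_q$. Say it is defined over $\F_{q^d}$, and let $\theta'$ be its conjugate under $x\mapsto x^q$. For $n\equiv1\pmod d$ we have $\theta'\Phi^n=\Phi^n\theta$. Since $\theta$ maps $\beta(C)_n=\beta(C_n)$ onto $C'_n$, it follows that $\theta'=\theta$ on $\beta(C)_n$. These sets are arbitrarily large, so $\theta'=\theta$.
\end{proof}

\begin{Remark}
As in \cite{BV}, only the coefficient of $t$ in each $L$-function is used. Twists by the $p$th power map have to be allowed, because $C'=\Frob(C)$ with the divisor $\Frob(D_1)$ and the map $\psi=\Frob$ satisfies the hypotheses.
\end{Remark}

\section{Frobenius maps}\label{sec:frob}

From now on $\psi$ is as in Theorem~\ref{thm:torelli}. Counting $\ell$-torsion points for a prime $\ell\ne p$ shows that $C'$ also has genus $g$.

Recall the theorem of de Franchis: if $X$ and $X'$ are curves over an algebraically closed field and $X'$ has genus at least two, then there are only finitely many separable non-constant morphisms $X\to X'$. See \cite{Sam,Kani} for proofs in arbitrary characteristic. We use it in the following form.

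\begin{Lemma}\label{lem:df}
Let $Y$ be an irreducible variety over $k$, and let $f_0,f_1,\ldots$ be an infinite sequence of non-constant morphisms $Y\to C\otimes k$. Then $f_i=\Phi^sf_j$ for some $i\ne j$ and $s\ge0$.
\end{Lemma}

\begin{proof}
View the $f_j$ as points of $C$ over $K=k(Y)$. Let $u_1,\ldots,u_d$ be a transcendence basis of $K/k$, and let $\Omega_r$ be the algebraic closure of $k(u_1,\ldots,u_r)$ in $\bar K$. After passing to a subsequence, all the $f_j$ lie in $C(\Omega_{r+1})\setminus C(\Omega_r)$ for the same $r\ge0$. The field $K\cap\Omega_{r+1}$ is finitely generated over $k$, so its compositum with $\Omega_r$ is the function field of a curve $X$ over $\Omega_r$. The $f_j$ are then non-constant morphisms $X\to C\otimes\Omega_r$.

Extracting $q$th roots of the coordinates as often as possible, write $f_j=\Phi^{s_j}h_j$ where $h_j$ has inseparable degree less than $q$. By the theorem of de Franchis for the curves $\Frob^e(X)$ with $0\le e<a$, there are finitely many possibilities for $h_j$. Hence $h_i=h_j$ and $s_i\ge s_j$ for some $i\ne j$.
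\end{proof}

\begin{Proposition}\label{prop:frob}
There is an integer $s\ge1$ such that $\psi\Phi^s=\Phi^s\psi$.
\end{Proposition}

\begin{proof}
The automorphism $\sigma=\psi^{-1}\Phi\psi$ of the group $J(k)$ preserves $C(k)$. It is killed by the characteristic polynomial of Frobenius on $J'$, which is monic of degree $2g$ with integer coefficients. So every $\sigma^j$ with $j\ge0$ is a $\Z$-linear combination of $1,\sigma,\ldots,\sigma^{2g-1}$. In other words, there are homomorphisms of abelian varieties $f_j:J^{2g}\to J$ such that
\[
\sigma^j=f_j\circ\gamma,\qquad\text{where}\quad\gamma(x)=(x,\sigma x,\ldots,\sigma^{2g-1}x).
\]

Let $c$ be the number of irreducible components of the Zariski closure of $\gamma(C(k))$. For each component $Y$ put $S_Y=C(k)\cap\gamma^{-1}(Y)$. These sets cover $C(k)$, and $\gamma(S_Y)$ is dense in $Y$. We claim that some $S_Y$ generates $J(k)$. Otherwise each of them generates a subgroup of infinite index, because $J(k)$ is divisible. For sufficiently divisible $n$, each of these subgroups meets $J_n$ in a subgroup of index at least $2c$. Lemma~\ref{lem:weil} then gives $\#C_n\le q^n/2+O(q^{n/2})$, which is false for large $n$.

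Fix $Y$ such that $S_Y$ generates $J(k)$. As $J(k)$ is an infinite torsion group, $S_Y$ is infinite. The morphism $f_j$ sends the dense subset $\gamma(S_Y)$ of $Y$ onto the infinite subset $\sigma^j(S_Y)$ of $C(k)$, so it restricts to a non-constant morphism $Y\to C\otimes k$. By Lemma~\ref{lem:df} there are $i\ne j$ and $s\ge0$ such that $\sigma^i=\Phi^s\sigma^j$ on $S_Y$, and hence on $J(k)$. Thus $\sigma^{i-j}=\Phi^s$. Both $\sigma$ and $\Phi$ have determinant $q^g$ on the Tate module $T_\ell J$ for $\ell\ne p$, so $s=i-j$. Therefore $s\ge1$ and $\sigma^s=\Phi^s$.
\end{proof}

\section{Homomorphisms of small degree}\label{sec:small}

Let $\Lambda=\Hom_{\F_q}(J,J')$, a free abelian group of finite rank. Tate's theorem \cite[Main Theorem]{Tate} states that for every prime $\ell\ne p$ the natural map
\begin{equation}\label{eq:tate}
\Lambda\otimes\Z_\ell\longrightarrow\Hom_{\Z_\ell[\Phi]}(T_\ell J,T_\ell J')
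\end{equation}
is bijective. We also need the standard fact that three distinct translates of $C'$ have at most one common point.

\begin{Lemma}\label{lem:three}
If $y_1,y_2\in J'(k)$ are distinct and non-zero, there is at most one $Q\in C'(k)$ such that $Q+y_1$ and $Q+y_2$ lie on $C'$.
\end{Lemma}

\begin{proof}
Suppose that $Q\ne R$ are two such points, and put $Q_r=Q+y_r$ and $R_r=R+y_r$ for $r=1,2$. The divisors $Q_r+R$ and $R_r+Q$ on $C'$ are linearly equivalent, and they are distinct since $Q\notin\{Q_r,R\}$. So each of $Q_1+R$ and $Q_2+R$ moves in a pencil of degree two. A curve of genus at least two has at most one such pencil \cite[Proposition IV.5.3]{Har}. Hence $Q_1\sim Q_2$, which gives the contradiction $y_1=y_2$.
\end{proof}

\begin{Proposition}\label{prop:small}
If $\psi\Phi=\Phi\psi$, then $\psi$ agrees on $C(\F_q)$ with a twisted isomorphism $C(k)\to C'(k)$.
\end{Proposition}

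\begin{proof}
Consider the closed subset
\[
W=\{(Q_1-Q_0,\;Q_2-Q_0):Q_0,Q_1,Q_2\in C'\}\subset J'\times J'.
\]
Choose a symmetric ample line bundle $\mathcal L$ on $J'$. After replacing $\mathcal L$ by a power, $W$ is the common zero set of some sections of $\mathcal L\boxtimes\mathcal L$. For $\alpha\in\Lambda$ put
\[
\|\alpha\|^2=\deg(\alpha^*\mathcal L|_C).
\]
This is a quadratic form by the theorem of the cube, and it is positive definite because $C$ generates $J$. It therefore defines a Euclidean norm on $V=\Lambda\otimes\R$. Since $\Phi:C\to C$ has degree $q$, we have $\|v\Phi\|=q^{1/2}\|v\|$ for $v\in V$. So for $n\ge1$ the linear map $v\mapsto v(\Phi^n-1)$ is invertible, and its operator norm is at most $2q^{n/2}$.

Cover the compact torus $V/\Lambda$ by finitely many sets of diameter less than $1/4$, say $N$ of them. Let $E\subset C(k)$ be the finite set of points of degree at most $2N$ over $\F_q$. By Lemma~\ref{lem:weil} we can fix a prime number $n>p^g$ so large that the set
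\[
S=C_n\setminus E
\]
has more than $q^n/2$ elements and is not contained in a coset of a proper subgroup of $J_n$.

\smallskip
\emph{Step 1. There are distinct integers $i_0,i_1,i_2\in[0,2N]$ and $\alpha_1,\alpha_2\in\Lambda$ such that}
\begin{equation}\label{eq:alpha}
\|\alpha_r\|^2\le q^n/4\qquad\text{and}\qquad
\alpha_r=\psi\Phi^{i_r}-\psi\Phi^{i_0}\ \text{ on } J_n\qquad(r=1,2).
\end{equation}

By \eqref{eq:tate} and the Chinese remainder theorem, some $\lambda\in\Lambda$ agrees with $\psi$ on the prime-to-$p$ part of $J_n$. On the $p$-part of $J_n$ the map $\Phi$ is the identity. Indeed, $J(k)[p^e]\simeq(\Z/p^e)^\rho$ with $\rho\le g$, and the order of the automorphism group of this group is not divisible by the prime $n>p^g$, so $\Phi$ and $\Phi^n$ have the same fixed points in it. Consequently
\begin{equation}\label{eq:lambda}
\lambda(\Phi^i-\Phi^j)=\psi(\Phi^i-\Phi^j)\quad\text{on }J_n\qquad(i,j\ge0).
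\end{equation}

For $0\le i\le2N$, define $v_i\in V$ by $v_i(\Phi^n-1)=\lambda\Phi^i$. Three of these $2N+1$ vectors have their images in the same set of our covering. Thus there are distinct $i_0,i_1,i_2$ and $\nu_1,\nu_2\in\Lambda$ with $\|v_{i_r}-v_{i_0}-\nu_r\|<1/4$ for $r=1,2$. Put
\[
\alpha_r=(v_{i_r}-v_{i_0}-\nu_r)(\Phi^n-1)=\lambda(\Phi^{i_r}-\Phi^{i_0})-\nu_r(\Phi^n-1).
\]
The first expression gives $\|\alpha_r\|\le q^{n/2}/2$. The second shows that $\alpha_r\in\Lambda$ and, by \eqref{eq:lambda}, that $\alpha_r$ has the required values on $J_n$.

\smallskip
\emph{Step 2. The morphism $(\alpha_1,\alpha_2):C\to J'\times J'$ has image in $W$.}

For $P\in C_n$ the three points $\psi\Phi^{i_r}(P)$ lie on $C'$, so $(\alpha_1(P),\alpha_2(P))\in W$ by \eqref{eq:alpha}. The pullback of $\mathcal L\boxtimes\mathcal L$ to $C$ has degree
\[
\|\alpha_1\|^2+\|\alpha_2\|^2\le q^n/2<\#C_n.
\]
The sections defining $W$ pull back to sections which vanish on $C_n$, and so they vanish identically on $C$.

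\smallskip
\emph{Step 3. The map $\psi$ agrees on $S$ with a twisted isomorphism.}

We work over $k$. By Step 2, the closed set
\[
Z=\{(P,Q)\in C\times C': Q+\alpha_1(P)\in C'\text{ and }Q+\alpha_2(P)\in C'\}
\]
projects onto $C$. Let $U\subset C$ be the open set on which $0$, $\alpha_1(P)$ and $\alpha_2(P)$ are distinct. By Lemma~\ref{lem:three}, exactly one point of $Z$ lies above each point of $U$. If $P\in S$, then the points $\Phi^i(P)$ with $0\le i\le2N$ are distinct. Hence \eqref{eq:alpha} shows that $P\in U$, and that the point of $Z$ above $P$ is $(P,\psi\Phi^{i_0}(P))$.

Choose an irreducible component of $Z$ which maps onto $C$. It has dimension one, since $U$ is not empty. Let $X$ be its normalization, with projections $\pi:X\to C$ and $\pi':X\to C'$. The map $\pi$ is injective outside a finite set, so it is purely inseparable. Thus $\pi$ is a twisted isomorphism, $X$ has genus $g$, and
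\[
\pi'\pi^{-1}=\psi\Phi^{i_0}\quad\text{on }S.
\]
In particular $\pi'$ is not constant. Its separable part is a morphism between two curves of the same genus $g\ge2$, so it has degree one by the Riemann--Hurwitz formula. Hence $\pi'$ is also a twisted isomorphism, and so is $\tau=\pi'\pi^{-1}\Phi^{-i_0}$. As $\Phi(S)=S$, we have $\tau=\psi$ on $S$.

\smallskip
To finish, let $\tau_*:J(k)\to J'(k)$ be the homomorphism induced by $\tau$ on divisor classes, so that $\tau_*(P-Q)=\tau(P)-\tau(Q)$. The homomorphisms $\tau_*$ and $\psi$ agree on differences of points of $S$, and these generate $J_n$ by our choice of $n$. So $\tau(P)-\tau(Q)=\psi(P)-\psi(Q)$ for all $P,Q\in C_n$. Taking $Q\in S$ gives $\tau=\psi$ on $C_n$, which contains $C(\F_q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torelli}]
The statement does not change if $q$ is replaced by a power, so by Proposition~\ref{prop:frob} we may assume that $\psi\Phi=\Phi\psi$. Let $T$ be the set of pairs $(\beta,\theta)$ with $\beta\in\Gal(k/\F_p)$ and $\theta:\beta(C)\to C'$ an isomorphism over $k$. There are finitely many curves $\beta(C)$, and each has finitely many isomorphisms to $C'$. So $T$ is a finite disjoint union of copies of cosets of $\Gal(k/\F_q)$, and as such it is compact. For $m\ge1$, the pairs with $\theta\circ\beta=\psi$ on $C_{m!}$ form a closed subset of $T$, which is not empty by Proposition~\ref{prop:small} applied over $\F_{q^{m!}}$. These subsets decrease with $m$, so some pair lies in all of them. For this pair, $\theta\circ\beta=\psi$ on $C(k)$.
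\end{proof}

\begin{Remark}
Booher and Voloch \cite[Theorem 3.1]{BV} deduce from Theorem~\ref{main} the result of Mochizuki and Tamagawa that $C$ and $C'$ are isomorphic as schemes if their \'etale fundamental groups are isomorphic. That deduction uses Zilber's theorem only through Theorem~\ref{main}, so it no longer depends on model theory either.
\end{Remark}

\begin{Remark}
Zilber's theorem holds over every algebraically closed field. Our argument uses Frobenius and point counting throughout, and we have proved the theorem only over $\bar{\F}_q$. This is the case conjectured in \cite{BKT} and needed in \cite{BV}.
\end{Remark}

\begin{thebibliography}{KLOS23}

\bibitem[BKT10]{BKT}
F.~Bogomolov, M.~Korotiaev and Y.~Tschinkel, \emph{A Torelli theorem for curves over finite fields}, Pure Appl. Math. Q. \textbf{6} (2010), 245--294.

\bibitem[BV20]{BV}
J.~Booher and J.~F. Voloch, \emph{Recovering algebraic curves from L-functions of Hilbert class fields}, arXiv:2003.10597 (2020).

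\bibitem[CDH26]{CDH}
B.~Castle, I.~Dan-Cohen and A.~Hasson, \emph{A curve and its abstract generalized Jacobian}, arXiv:2605.09155 (2026).

\bibitem[CH25]{CH}
B.~Castle and A.~Hasson, \emph{Reconstructing abelian varieties via model theory}, arXiv:2504.04307 (2025).

\bibitem[CHY24]{CHY}
B.~Castle, A.~Hasson and J.~Ye, \emph{Zilber's trichotomy in Hausdorff geometric structures}, arXiv:2405.02209 (2024).

\bibitem[Har77]{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem[HS25]{HS}
A.~Hasson and D.~Sustretov, \emph{Incidence systems on Cartesian powers of algebraic curves}, J. Eur. Math. Soc. \textbf{27} (2025), 1055--1105.

\bibitem[Hru01]{Hru}
E.~Hrushovski, \emph{The Manin--Mumford conjecture and the model theory of difference fields}, Ann. Pure Appl. Logic \textbf{112} (2001), 43--115.

\bibitem[Kan86]{Kani}
E.~Kani, \emph{Bounds on the number of non-rational subfields of a function field}, Invent. Math. \textbf{85} (1986), 185--198.

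\bibitem[KLOS23]{KLOS}
J.~Koll\'ar, M.~Lieblich, M.~Olsson and W.~Sawin, \emph{What determines an algebraic variety?}, Annals of Mathematics Studies, vol.~216, Princeton University Press, 2023.

\bibitem[OG26]{OG}
R.~O'Gorman, \emph{Group chunks in model theory and algebraic geometry}, arXiv:2607.20824 (2026).

\bibitem[PR02]{PR}
R.~Pink and D.~Roessler, \emph{On Hrushovski's proof of the Manin--Mumford conjecture}, Proceedings of the International Congress of Mathematicians (Beijing, 2002), vol.~I, 539--546.

\bibitem[Rab93]{Rab}
E.~D. Rabinovich, \emph{Definability of a field in sufficiently rich incidence systems}, QMW Maths Notes, vol.~14, Queen Mary and Westfield College, London, 1993.

\bibitem[Sam66]{Sam}
P.~Samuel, \emph{Lectures on old and new results on algebraic curves}, Tata Institute of Fundamental Research, Bombay, 1966.

\bibitem[Ser88]{Serre}
J.-P. Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics, vol.~117, Springer, 1988.

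\bibitem[Sil09]{Sil}
J.~H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate Texts in Mathematics, vol.~106, Springer, 2009.

\bibitem[Tat66]{Tate}
J.~Tate, \emph{Endomorphisms of abelian varieties over finite fields}, Invent. Math. \textbf{2} (1966), 134--144.

\bibitem[Wei48]{Weil}
A.~Weil, \emph{Sur les courbes alg\'ebriques et les vari\'et\'es qui s'en d\'eduisent}, Hermann, Paris, 1948.

\bibitem[Zil14]{Z}
B.~Zilber, \emph{A curve and its abstract Jacobian}, Int. Math. Res. Not. IMRN (2014), no.~5, 1425--1439.

\end{thebibliography}

\end{document}
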